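\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\g}{\lie g}
\newcommand{\h}{\lie h}
\newcommand{\n}{\lie n}
\newcommand{\z}{\lie z}
\newcommand{\la}{\lie a}
\newcommand{\lb}{\lie b}
\newcommand{\lc}{\lie c}
\newcommand{\ld}{\lie d}
\newcommand{\lk}{\lie k}
\newcommand{\lm}{\lie m}
\newcommand{\lr}{\lie r}
\newcommand{\ls}{\lie s}
\newcommand{\lt}{\lie t}
\newcommand{\lw}{\lie w}
\newcommand{\aff}{\lie{aff}_{\mathbb R}}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
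\newcommand{\bZ}{\mathbb Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Lie}{Lie}

\title{Invariant strong KT geometry on solvable Lie groups\\ of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the structure of the solvable Lie groups, in every dimension, that carry an invariant strong KT (SKT) metric. Up to modification by a compact torus, they are exactly the Abelian extensions of solvable K\"ahler groups given by a Hodge module of weight two and a cocycle satisfying one quadratic equation. In particular, each is biholomorphic to the product of a bounded homogeneous domain and a vector space. We also construct compact SKT solvmanifolds whose nilradicals have arbitrarily large step and derived length.
\end{abstract}

\tableofcontents

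\section{Introduction}

Let $(M,g,J)$ be a Hermitian manifold with fundamental form $\omega=g(J\cdot,\cdot)$. The torsion of its Bismut connection is the three-form $c=d\omega(J\cdot,J\cdot,J\cdot)$. The structure is called \emph{strong K\"ahler with torsion} (SKT), or pluriclosed, when $dc=0$; equivalently $\partial\bar\partial\omega=0$. For a left-invariant structure on a Lie group this is a condition on the Lie algebra, where
\begin{equation}\label{eq:c}
 c_g(x,y,z)=-g([Jx,Jy],z)-g([Jy,Jz],x)-g([Jz,Jx],y).
\end{equation}

Madsen \& Swann \cite{MS} classified the four-dimensional solvable Lie algebras with an SKT structure. Later work has proceeded by restricting the algebra. Nilpotent SKT algebras were classified in dimension six by Fino, Parton \& Salamon \cite{FPS}, and are at most two-step in every dimension \cite{EFV,AN}. There are descriptions of the almost Abelian case \cite{AL}, of the six-dimensional two-step solvable case \cite{FS1,FS2}, and of six-dimensional algebras with nilradical of codimension one or two under unimodularity hypotheses \cite{FP,BF}. The result closest to ours is due to Fusi \& Gentili \cite{FG}: an SKT algebra that is unimodular, completely solvable and two-step solvable is a semidirect product of $\aff^p$ with a nilpotent $J$-invariant ideal.

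Here we assume only solvability. Theorem~\ref{thm:main} gives a necessary and sufficient condition for a complex structure on a solvable Lie algebra to admit an SKT metric. It says that, after a modification, there is an Abelian $J$-invariant ideal with K\"ahler quotient, and it specifies the extensions that occur. Solvable K\"ahler algebras are known from the work of Gindikin, Piatetski-Shapiro \& Vinberg \cite{GPV} and Dorfmeister \cite{Do}, and the theorem is the SKT counterpart of their structure theory. It is a description by algebraic data and not a finite list; \S\ref{sec:cons} shows where the list of \cite{MS} sits in it.

One might expect the two-step theorem for nilmanifolds to extend to the nilradical of a compact SKT solvmanifold. Theorem~\ref{thm:compact} shows that there is no bound at all, on either the step or the derived length. As far as we know, these are the first examples of step greater than two.

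The proof of the classification degenerates the metric by maximising a penalised volume in its Aeppli class. Maximising the volume itself is the idea behind Kwong's proof of the homogeneous Fino--Vezzoni conjecture \cite{Kw}, where a balanced metric keeps the class bounded. In our setting the class is usually unbounded and the information lies in the degenerate limit. Related limits arise from rescaled pluriclosed flows in \cite{FLS}. We also use Dorfmeister's modifications \cite{Do}, the description of SKT structures in generalized geometry \cite{Gu,Ca}, and Griffiths' computation of the curvature of Hodge bundles \cite{Gr}.

\section{Solvable Lie algebras}\label{sec:solv}

Lie algebras are real and finite-dimensional, complex structures are integrable, and Lie groups are simply-connected unless they are given as groups of matrices. A \emph{$J$-ideal} or \emph{$J$-subalgebra} is one preserved by $J$. For solvable $\g$, the nilradical $\n(\g)$ is the set of $x$ with $\ad_x$ nilpotent. It contains $\g'=[\g,\g]$ and lies in the kernel of the Killing form. We call a subalgebra $\ls$ \emph{imaginary in $\g$} if, for each $x\in\ls$, all eigenvalues of $\ad_x$ on $\g_\bC$ lie in $i\bR$.

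Let $T$ be a compact torus of automorphisms of $(\g,J)$, with Lie algebra $\lt$. Let $D\colon\g\to\lt$ be a linear map vanishing on $\g'+\lt\cdot\g$. The \emph{modification} $\g_D$ is the vector space $\g$ with the same $J$ and the bracket
\[
 [x,y]_D=[x,y]+D(x)y-D(y)x .
\]
It is the graph of $D$ in $\lt\ltimes\g$, so it is a Lie algebra, solvable if $\g$ is. The torus $T$ acts on it by automorphisms and $(\g_D)_{-D}=\g$.

\begin{lemma}\label{lem:mod}
The structure $J$ is integrable on $\g_D$, and $(\g_D,J)$ admits an SKT metric if and only if $(\g,J)$ does. The two Lie groups are biholomorphic.
\end{lemma}

\begin{proof}
Each $D(x)$ preserves $\g^{1,0}$, which gives integrability. A $T$-invariant form has the same exterior derivative for both brackets, and the average of an SKT metric over $T$ is SKT. Finally, both groups act simply transitively and holomorphically on $(T\ltimes G)/T$.
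\end{proof}

\begin{proposition}\label{prop:torus}
Let $\g$ be solvable with complex structure $J$. There is a modification $\g_0$ of $\g$, by a torus $T$, in which every $T$-invariant imaginary $J$-subalgebra is contained in $\n(\g_0)$. If $\g$ is completely solvable then $\g_0=\g$.
\end{proposition}

\begin{proof}
We use standard facts on algebraic groups \cite{Bo}. Let $\mathbf G\subset GL(\g_\bC)$ be the Zariski closure of the group of inner automorphisms. It is defined over $\bR$, consists of automorphisms, and acts trivially on $\g_\bC/\g'_\bC$. Choose a complete flag of ideals of $\g_\bC$ that includes $\g'_\bC$. Write $\delta(A)\in\bC^{\dim\g}$ for the diagonal of an endomorphism $A$ preserving the flag. Let $T$ be a maximal compact connected subgroup of $\{a\in\mathbf G(\bR):aJ=Ja\}$. It is a torus, trivial if $\g$ is completely solvable, and $\delta$ is injective on $\lt$ with imaginary values. We claim that
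\begin{equation}\label{eq:claim}
 \delta(\ad\ls)\subset\delta(\lt)\quad\text{for each $J$-subalgebra $\ls$ that is imaginary in $\g$.}
\end{equation}

Let $\mathbf S=\mathbf T_1\ltimes\mathbf U$ be the Zariski closure of the group generated by $\exp\ad\ls$, decomposed over $\bR$ into a torus and a unipotent group. Every character of $\mathbf S$ has modulus one on $\exp\ad\ls$, so $T_1=\mathbf T_1(\bR)$ is a compact torus. Let $\mathbf Q\subset\mathbf S$ be the stabiliser of $\g^{1,0}$. Its Lie algebra contains $\ad\ls^{1,0}$. If a character of $\mathbf S$ is trivial on $\mathbf Q$, then its differential vanishes on $\ls^{1,0}$ and is imaginary on $\ls$. The differential therefore vanishes on $\ls$, and the character is trivial. Hence $\mathbf Q$ contains a maximal torus $\mathbf T_2$ of $\mathbf S$, and $V=\mathbf S/\mathbf Q=\mathbf U/(\mathbf U\cap\mathbf Q)$ is a connected affine variety.

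The space $\ad\ls_\bC$ contains the derived algebra of $\Lie\mathbf S$. The Abelianisation of $\mathbf S$ is a torus times a vector group, so $\ad\ls_\bC+\Lie\mathbf T_2$ is an algebraic subalgebra and thus equals $\Lie\mathbf S$. As $\ls_\bC=\ls+\ls^{1,0}$, the orbit of the base point of $V$ under $\mathbf S(\bR)=T_1\mathbf U(\bR)$ is open. It is also closed: $V$ embeds equivariantly in a representation, orbits of real unipotent groups in representations are closed \cite[\S3.1]{CG}, and $T_1$ is compact. So $\mathbf S(\bR)$ is transitive on $V$. Being conjugate to $\mathbf T_2$, the torus $\mathbf T_1$ fixes a point of $V$. A real conjugate of $T_1$ therefore commutes with $J$, and a further conjugate lies in $T$. Conjugation in $\mathbf G$ does not change diagonals, so \eqref{eq:claim} follows.

Choose a real linear map $\pi\colon\bC^{\dim\g}\to\lt$ with $\pi\delta=\mathrm{id}$ on $\lt$, and put $D(x)=\pi\delta(\ad_x)$. This vanishes on $\g'$, which contains $\lt\cdot\g$. Let $\g_0=\g_{-D}$. The map $y\mapsto D(y)x$ kills $\g'$ and takes values in $\g'$. Hence the eigenvalues of $x$ in the adjoint representation of $\g_0$ are the entries of $\delta(\ad_x)-\delta(D(x))$. A $T$-invariant imaginary $J$-subalgebra of $\g_0$ is thus also an imaginary $J$-subalgebra of $\g$, and by \eqref{eq:claim} these entries vanish on it.
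\end{proof}

\section{The SKT structural equations}\label{sec:struct}

Let $(\lk,J)$ be a Lie algebra with complex structure. We write $X,Y$ for elements of $\lk^{1,0}$ and extend all forms complex multilinearly. A \emph{Hermitian form} is a real symmetric $J$-invariant bilinear form $\gamma$, not necessarily definite. It has a three-form $c_\gamma$ given by \eqref{eq:c}.

\begin{definition}\label{def:hodge}
Let $E$ be a real $\lk$-module with a non-degenerate invariant symmetric form. Let $\ell\subset E_\bC$ be isotropic, and suppose the form is positive definite on $E^+=E\cap(\ell+\bar\ell)$ and negative definite on $E^0=(E^+)^\perp$. We call $E$ a \emph{Hodge module} if
\begin{equation}\label{eq:hodge}
 \lk^{1,0}\cdot\ell\subset\ell,\qquad \lk^{0,1}\cdot\ell\subset\ell^\perp=\ell\oplus E^0_\bC .
\end{equation}
A \emph{Hodge cocycle} is a two-cocycle $F\in\Lambda^2\lk^*\otimes E$ with
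\begin{equation}\label{eq:F}
 F(X,Y)\in\ell,\qquad F(X,\bar Y)\in E^0_\bC .
\end{equation}
A \emph{Hodge triple} $(E,L,F)$ consists of a Hodge module, a submodule $L$ with $L=L^\perp$, and a Hodge cocycle.
\end{definition}

Conditions \eqref{eq:hodge} define a homogeneous polarised variation of Hodge structure of weight two. We write $|\cdot|$ for the Hermitian norm on $E_\bC$ obtained by reversing the sign of the form on $E^0$.

For a Hodge triple, $E^+$ maps isomorphically to $E/L$, so $\ell$ defines a complex structure on $E/L$. Let $\g(\lk,E,L,F)=\lk\oplus E/L$ be the Abelian extension with cocycle $F$ modulo $L$, and give it the direct sum almost complex structure. Define a four-form on $\lk$ by
\[
 p_F(x,y,z,w)=\ip{F(x,y)}{F(z,w)}+\ip{F(y,z)}{F(x,w)}+\ip{F(z,x)}{F(y,w)} .
\]

\begin{proposition}\label{prop:ext}
If $(E,L,F)$ is a Hodge triple and $p_F=dc_\gamma$ for a positive definite Hermitian form $\gamma$, then $\g(\lk,E,L,F)$ has an integrable complex structure admitting an SKT metric. Conversely, if $\z$ is an Abelian $J$-ideal of an SKT algebra $\g$, then $(\g,J)$ arises in this way, with $\lk=\g/\z$ and $E/L=\z$.
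\end{proposition}

\begin{proof}
We use quadratic extensions, cf.\ \cite{KO}. Take any $\lk$-module $E$ with a non-degenerate invariant symmetric form, any $F\in\Lambda^2\lk^*\otimes E$ and any $h\in\Lambda^3\lk^*$. Give $\ld=\lk\oplus E\oplus\lk^*$ the form of $E$ together with the pairing $\ip x\alpha=\alpha(x)$. Define a bracket by requiring that $\ip{[\cdot,\cdot]}{\cdot}$ be the three-form whose only components are
\begin{gather*}
 \ip{[x,y]}\alpha=\alpha([x,y]_\lk),\qquad \ip{[x,y]}z=h(x,y,z),\\
 \ip{[x,y]}e=\ip{F(x,y)}e,\qquad \ip{[x,e]}{e'}=\ip{x\cdot e}{e'} .
\end{gather*}
The Jacobi identity says that the cyclic sum of $\ip{[a_1,a_2]}{[a_3,a_4]}$ over $a_1,a_2,a_3$ vanishes. Its components in $\lk^3\times E$ and $\lk^4$ are $dF=0$ and $dh=p_F$, and the others hold automatically. By invariance of the form, a quadratic Lie algebra has this shape whenever it has such a splitting with $\lk^*$ an ideal and $[E,E]\subset\lk^*$.

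Let $J$ and $\gamma$ be an almost Hermitian structure on $\lk$, and let $\ell$ have the signature properties in Definition~\ref{def:hodge}. Put $\hat X=X+\gamma(X,\cdot)$ and $\hat\ell=\{\hat X:X\in\lk^{1,0}\}\oplus\ell$. We claim:
\begin{quote}
$(*)$\quad $\hat\ell$ is a subalgebra if and only if $J$ is integrable, \eqref{eq:hodge} and \eqref{eq:F} hold, and $h=c_\gamma$.
\end{quote}
Note that $\hat\ell\cap\lk^*_\bC=0$, and take $e,e'\in\ell$. The bracket $[e,e']\in\lk^*_\bC$ has to vanish, which says $\lk\cdot\ell\subset\ell^\perp$. Next, $[\hat X,e]=X\cdot e-\ip{F(X,\cdot)}e$ lies in $\hat\ell$ exactly when $X\cdot e\in\ell$ and $F(X,\cdot)\perp e$. With its conjugate, this gives $F(X,\bar Y)\in E^0_\bC$. Lastly, $[\hat X,\hat Y]\in\hat\ell$ means that $[X,Y]\in\lk^{1,0}$, $F(X,Y)\in\ell$ and
\[
 h(X,Y,w)=\gamma([X,Y],w)+\gamma([X,w],Y)-\gamma([Y,w],X)\quad\text{for all }w.
\]
For integrable $J$ the right-hand side is $c_\gamma(X,Y,w)$. This proves $(*)$.

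Given a triple and $\gamma$, form $\ld$ with $h=c_\gamma$. The ideal $\lie i=L\oplus\lk^*$ equals its orthogonal space, the quotient $\g=\ld/\lie i$ is $\g(\lk,E,L,F)$, and $\lie i=\g^*$. The real space underlying $\hat\ell+\bar{\hat\ell}$ is positive definite and maps isomorphically to $\g$. Write $x\mapsto x^+$ for the inverse and put $g(x,y)=\frac12\ip{x^+}{y^+}$. Then $x\mapsto x^+-g(x,\cdot)$ is an isotropic splitting. It exhibits $\ld$ as $\g\oplus0\oplus\g^*$ for a closed three-form $h'$, with $\hat\ell=\{X+g(X,\cdot):X\in\g^{1,0}\}$. Applying $(*)$ to this presentation shows that $J$ is integrable and that $c_g=h'$ is closed.

Conversely, start from $\ld=\g\oplus0\oplus\g^*$ with $h=c_g$. Identify $\lk$ with the orthogonal complement of $\z$ in $\g$, and put $E=\z\oplus\z^*$ and $L=\z^*$. The annihilator $\lk^*$ of $\z$ is an ideal. We have $[E,E]\subset\lk^*$, because $\z$ is Abelian and $c_g|_\z=0$. The subalgebra $\{X+g(X,\cdot)\}$ has the form $\hat\ell$ with $\gamma=g|_\lk$. Now $(*)$ and the Jacobi identity give the result.
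\end{proof}

\section{Nilpotent ideals}\label{sec:nil}

We first show that Hodge modules are rigid over algebras with imaginary spectrum.

\begin{lemma}\label{lem:unitary}
Let $\ls$ be a solvable Lie algebra with complex structure that is imaginary in itself. Then $\ls$ acts on any Hodge module by endomorphisms that are skew-adjoint for $|\cdot|$.
\end{lemma}

\begin{proof}
Give $\ell$, $E^0_\bC$, $\bar\ell$ degrees $1,0,-1$, and let $Q$ be the real endomorphism equal to $i$ times the degree. Write $\rho$ for the representation. By \eqref{eq:hodge}, $\rho(X)=a_X+\theta_X$ with terms of degrees $0$ and $1$. The degree $-1$ part of $\rho(\bar X)$ is the adjoint $\theta_X^*$. Put $\xi(x)=\tr(Q\rho(x))$ and $\kappa=d\xi$. Then
\[
 \kappa(X,Y)=0,\qquad \kappa(X,\bar Y)=-\tr(Q[\theta_X,\theta_Y^*])=-i\tr(\theta_X\theta_Y^*).
\]
So $\ker\kappa$ consists of those $x$ for which $\rho(x)$ has degree zero, and such $\rho(x)$ are skew-adjoint.

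If $x\in\ls'\cap\ker\kappa$, then $\rho(x)$ is also nilpotent by Lie's Theorem, so $\rho(x)=0$. Hence there is a one-form $\xi'$ that agrees with $\xi$ on $\ls'$ and vanishes on $\ker\kappa$. We have $d\xi'=\kappa$, and $\xi'=\kappa(x,\cdot)$ for some $x\in\ls$. Cartan's formula gives $\mathcal L_x\kappa=\kappa$. But the eigenvalues of $\mathcal L_x$ on $\Lambda^2\ls^*$ are imaginary, so $\kappa=0$.
\end{proof}

We need the following known result.

\begin{theorem}[\cite{EFV,AN}]\label{thm:nil}
The centre of a nilpotent SKT Lie algebra is $J$-invariant and contains the derived algebra.
\end{theorem}

\begin{proposition}\label{prop:nil}
Let $\h$ be a nilpotent $J$-ideal of a solvable SKT algebra $\g$, and let $\z$ be the centre of $\h$. Put $\lk=\g/\z$ and $\lw=\h/\z$.
\begin{enumerate}
\item[(i)] There is a closed real $(1,1)$-form $\Omega$ on $\lk$ that is positive on $\lw$.
\item[(ii)] If a $J$-subalgebra $\lm$ is imaginary in $\g/\h$, then its preimage is imaginary in $\g$.
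\end{enumerate}
\end{proposition}

\begin{proof}
The metric restricts to an SKT metric on $\h$. By Theorem~\ref{thm:nil}, $\z$ and $\lw$ are Abelian $J$-ideals of $\g$ and $\lk$. Let $(E,L,F)$ and $\gamma$ be given by Proposition~\ref{prop:ext}. Since $\lw$ acts trivially on $E/L=\z$ and on its dual $L$, it acts nilpotently on $E$. By Lemma~\ref{lem:unitary} it acts trivially. The cocycle condition now says that $F\colon\Lambda^2\lw\to E$ is $\lk$-equivariant.

(i) Assume $\lw\ne0$. As $\lw$ is Abelian, $p_F=dc_\gamma$ vanishes on $\lw$. Evaluating on $X,\bar X,Y,\bar Y$ and using \eqref{eq:F} gives
\begin{equation}\label{eq:bianchi}
 \ip{F(X,\bar X)}{F(Y,\bar Y)}=|F(X,Y)|^2+|F(X,\bar Y)|^2,\qquad X,Y\in\lw^{1,0}.
\end{equation}
For a positive semi-definite tensor $P=\sum X_i\otimes\bar X_i$ on $\lw$, put $F(P)=\sum F(X_i,\bar X_i)\in iE^0$. If $F(P)=0$, then \eqref{eq:bianchi} shows that each $F(X_i,\cdot)$ vanishes on $\lw$. Modulo $L$ the map $F$ is the bracket of $\h$, whose centre is $\z$, so $P=0$.

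It follows that $\ip{F(P)}{F(P)}=|F(P)|^2$ attains a positive minimum on the positive definite $P$ of determinant one, relative to some fixed basis. Write a minimiser as $\sum X_i\otimes\bar X_i$ with $X_i$ a basis of $\lw^{1,0}$, and put $u=F(P)$. The Lagrange condition is
\begin{equation}\label{eq:lagr}
 \ip u{F(X_i,\bar X_j)}=\lambda\delta_{ij},\qquad\lambda=|u|^2/\dim_\bC\lw>0 .
\end{equation}

We show that $u$ is $\lk$-invariant. For $Y\in\lk^{1,0}$, write
\[
 [Y,X_j]=\sum_i a_{ij}X_i,\qquad [Y,\bar X_i]=\sum_j(b_{ij}\bar X_j+k_{ij}X_j),\qquad M=a+b.
\]
By equivariance $Y\cdot u=u_0+u_1$, where
\[
 u_0=\sum M_{ij}F(X_i,\bar X_j)\in E^0_\bC,\qquad u_1=\sum k_{ij}F(X_i,X_j)\in\ell .
\]
Invariance of the form, equivariance and \eqref{eq:lagr} give
\[
 \ip{Y\cdot u}{F(X_j,\bar X_i)}=-\lambda M_{ij},\qquad
 \ip{Y\cdot u}{F(\bar X_i,\bar X_j)}=-\lambda(k_{ij}-k_{ji}).
\]
Contracting with $-\overline{M_{ij}}$ and $\overline{k_{ij}}$ respectively, we find
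\[
 -|u_0|^2=\ip{u_0}{\bar u_0}=\lambda\sum|M_{ij}|^2,\qquad
 |u_1|^2=\ip{u_1}{\bar u_1}=-\tfrac\lambda2\sum|k_{ij}-k_{ji}|^2 .
\]
Thus $Y\cdot u=0$, and $\bar Y\cdot u=0$ since $\bar u=-u$. The real two-form $\Omega=\ip{iu}F$ on $\lk$ is therefore closed. It has type $(1,1)$ by \eqref{eq:F}, and is positive on $\lw$ by \eqref{eq:lagr}.

(ii) The algebra $\g/\h$ acts on $E$ and on $\lw$. Since $\Omega$ is closed and $\lw$ is an Abelian ideal, $\Omega|_\lw$ is an invariant symplectic form. Let $\bR^2$ be a trivial module with its standard complex structure and K\"ahler form $\Omega_0$. Then $\lw\otimes\bR^2$ is a Hodge module, with form $-\Omega\otimes\Omega_0$ and $\ell=\lw^{1,0}\otimes(\bR^2)^{1,0}$. By Lemma~\ref{lem:unitary}, $\lm$ has imaginary eigenvalues on $\lw$ and on $E$, and hence on $\z=E/L$.
\end{proof}

\section{The SKT classification}\label{sec:class}

We can now state the main result.

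\begin{theorem}\label{thm:main}
Let $\g$ be a solvable Lie algebra with complex structure $J$. Then $(\g,J)$ admits an SKT metric if and only if it is a modification of an extension
\[
 \g_0=\g(\lk,E,L,F),
\]
where $\lk$ is a solvable K\"ahler Lie algebra and $(E,L,F)$ is a Hodge triple such that $p_F=dc_\gamma$ for some Hermitian form $\gamma$ on $\lk$.

Moreover, these may be chosen so that $\z=E/L$ is the centre of the largest nilpotent $J$-ideal $\h$ of $\g_0$, the quotient $\h/\z$ is Abelian, and the Lie group of $\g_0/\h$ is biholomorphic to a bounded homogeneous domain, possibly a point. If $\g$ is completely solvable, one may take $\g_0=\g$.
\end{theorem}

For sufficiency, add a large multiple of a K\"ahler metric to $\gamma$. This makes $\gamma$ positive definite without changing $c_\gamma$, so Proposition~\ref{prop:ext} and Lemma~\ref{lem:mod} apply. The rest of the section proves necessity.

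\subsection{Degenerating the metric}

For a one-form $\xi$ on a Lie algebra $\lb$ with complex structure, let $s_\xi$ be the Hermitian form with
\[
 s_\xi(x,x)=d\xi(x,Jx)=-\xi([x,Jx]).
\]
Let $\mathcal A$ be the vector space of these forms. The fundamental form of $s_\xi$ is $(d\xi)^{1,1}$, which is $\partial\bar\partial$-closed, so $dc_s=0$ for all $s\in\mathcal A$.

For a Hermitian metric $g$ with orthonormal basis $e_i$, put
\[
 v_g=\tfrac12\sum_i[e_i,Je_i],\qquad |\mu|^2=\sum_{i,j}|[e_i,e_j]|^2 .
\]
Then $\tr_gs_\xi=-2\xi(v_g)$. Let $B$ be the Killing form. In Appendix~\ref{sec:app} we check that an SKT metric satisfies
\begin{equation}\label{eq:trace}
 \tfrac12|\mu|^2+\tr_gB=|v_g|^2+\tr\ad_{Jv_g}+2\tr(J\ad_{v_g}).
\end{equation}

\begin{proposition}\label{prop:deg}
Let $\lb$ be a solvable SKT algebra with nilradical $\n$, and let $T$ be a compact group of automorphisms of $(\lb,J)$. There is a $T$-invariant positive semi-definite $\sigma\in\mathcal A$ whose kernel $\lm$ is an imaginary $J$-subalgebra of $\lb$ with $[\lb,\lm\cap\n]\subset\lm$.
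\end{proposition}

\begin{proof}
Fix a $T$-invariant SKT metric $g_*$ and put $N=\dim\lb$. The function
\[
 g\longmapsto\log\det(g_*^{-1}g)-\tr_{g_*}g
\]
on positive definite Hermitian forms is strictly concave and has compact superlevel sets. For $0<\varepsilon\leqslant1$ it therefore has a unique maximiser $g_\varepsilon$ among the positive definite elements of $\varepsilon g_*+\mathcal A$. This metric is SKT and $T$-invariant, and
\begin{equation}\label{eq:crit}
 \tr_{g_\varepsilon}s=\tr_{g_*}s\qquad\text{for all }s\in\mathcal A .
\end{equation}
Equation \eqref{eq:crit} says that $v_{g_\varepsilon}=v_{g_*}$. Taking $s=g_\varepsilon-\varepsilon g_*$ in it gives
\[
 \tr_{g_*}g_\varepsilon+\varepsilon\tr_{g_\varepsilon}g_*=(1+\varepsilon)N,
\]
so $g_\varepsilon\leqslant2Ng_*$. Along a sequence $\varepsilon\to0$, the metrics converge to a $T$-invariant semi-definite $\sigma\in\mathcal A$. Also, the right-hand side of \eqref{eq:trace} for $g_\varepsilon$ is bounded independently of $\varepsilon$.

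In what follows, norms refer to $g_\varepsilon$, operator norms are Hilbert--Schmidt, and $C$ denotes constants independent of $\varepsilon$. Let $\la$ be the $g_\varepsilon$-orthogonal complement of $\n$. Let $S_x$ and $R_x$ be the symmetric and skew-symmetric parts of $\ad_{x_\la}|_\n$, where $x_\la$ is the $\la$-component of $x$. Then
\begin{equation}\label{eq:kill}
 B(x,x)=|S_x|^2-|R_x|^2 .
\end{equation}
In an orthonormal basis adapted to $\la\oplus\n$, the left-hand side of \eqref{eq:trace} is
\[
 \tfrac12\sum_{e_i,e_j\in\la}|[e_i,e_j]|^2+\tfrac12\sum_{e_i,e_j\in\n}|[e_i,e_j]|^2+2\sum_{e_i\in\la}|S_{e_i}|^2 .
\]
All three terms are non-negative, so each is bounded. Therefore
\begin{equation}\label{eq:bound}
 |S_x|\leqslant C|x|,\qquad |[x,y]|\leqslant C|x|\,|y|+|R_x|\,|y|+|R_y|\,|x| .
\end{equation}

For fixed $x$, the norm $|x|$ stays bounded, and so does $|R_x|$ by \eqref{eq:kill}. Moreover $R_x=0$ when $x\in\n$. The kernel $\lm$ of $\sigma$ is the $J$-invariant space of those $x$ with $|x|\to0$. Thus \eqref{eq:bound} gives $[\lm,\lm]\subset\lm$ and $[\lb,\lm\cap\n]\subset\lm$. Finally, the non-zero eigenvalues of $\ad_x$ are those of $\ad_{x_\la}|_\n$. Their real parts are at most $|S_x|$ in absolute value, and this tends to zero when $x\in\lm$.
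\end{proof}

\subsection{The non-degenerate case}

We use a theorem of Nakajima \cite[Theorem A]{Na}: a Kobayashi hyperbolic manifold on which a solvable Lie group acts transitively and holomorphically is biholomorphic to a bounded homogeneous domain.

\begin{lemma}\label{lem:hyp}
If $\lb$ is solvable and some $s_\xi$ is positive definite, then the Lie group of $\lb$ is biholomorphic to a bounded homogeneous domain. In particular, $(\lb,J)$ admits a K\"ahler metric.
\end{lemma}

\begin{proof}
Give the group the complete left-invariant metric $s_\xi$, and suppose it is not hyperbolic. Then there are holomorphic maps from the unit disc whose derivatives at the origin are unbounded. Brody's reparametrisation \cite{Br}, left translation and the Arzel\`a--Ascoli theorem produce a non-constant holomorphic map $f$ from $\bC$ to the group.

The area form of $f$ is $f^*d\xi$. Let $A(r)$ be the area of the disc of radius $r$ and $l(r)$ the length of its boundary. Stokes' Theorem gives $A\leqslant|\xi|\,l$, and the Cauchy--Schwarz inequality gives $l^2\leqslant2\pi rA'$. Hence $(-1/A)'\geqslant(2\pi|\xi|^2r)^{-1}$, which is impossible on $[1,\infty)$. So the group is hyperbolic and Nakajima's theorem applies. The Bergman metric is K\"ahler and left-invariant.
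\end{proof}

\subsection{The general case}

Let $(\g,J)$ admit an SKT metric, and take $\g_0$ and $T$ from Proposition~\ref{prop:torus}. By Lemma~\ref{lem:mod}, $\g_0$ admits an SKT metric too. Among the $T$-invariant nilpotent $J$-ideals of $\g_0$ whose quotient admits an SKT metric, choose a maximal one $\h$. Such ideals exist, since $0$ is one.

Apply Proposition~\ref{prop:deg} to $\lb=\g_0/\h$, obtaining $\sigma$ and $\lm$. Let $\ls\subset\g_0$ be the preimage of $\lm$. It is a $T$-invariant $J$-subalgebra, and it is imaginary in $\g_0$ by Proposition~\ref{prop:nil}(ii). Proposition~\ref{prop:torus} gives $\ls\subset\n(\g_0)$. Thus $\lm\subset\n(\lb)$, and so $\lm$ is an ideal by Proposition~\ref{prop:deg}. It follows that $\ls$ is a nilpotent $J$-ideal and that $\sigma$ descends to an SKT metric on $\lb/\lm=\g_0/\ls$. By maximality $\lm=0$.

Hence $\sigma$ is positive definite. By Lemma~\ref{lem:hyp}, $\lb$ is the algebra of a bounded homogeneous domain and has a K\"ahler form $\omega_\lb$. Since $\sigma\in\mathcal A$, we have $[x,Jx]\ne0$ for all non-zero $x\in\lb$. By Theorem~\ref{thm:nil}, $\lb$ then has no non-zero nilpotent $J$-ideal. So $\h$ is the largest nilpotent $J$-ideal of $\g_0$.

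Let $\z$ be the centre of $\h$, put $\lk=\g_0/\z$, and take $\Omega$ from Proposition~\ref{prop:nil}(i). The pull-back of $\omega_\lb$ to $\lk$ is closed and semi-positive, with kernel $\h/\z$, and $\Omega$ is positive on that kernel. So $\Omega+t\omega_\lb$ is a K\"ahler form on $\lk$ for large $t$. Proposition~\ref{prop:ext} supplies the Hodge triple, and Theorem~\ref{thm:main} is proved.\qed

\section{Compact quotients}\label{sec:compact}

The domain in Theorem~\ref{thm:main} can have arbitrarily large rank even when the group has a lattice. The use of units of number fields below follows Oeljeklaus \& Toma \cite{OT}. For other generalisations of the Inoue surfaces $S^+$, see \cite{Pe}.

\begin{theorem}\label{thm:compact}
Let $p$ be an odd positive integer and $m=2p+1$. There is a compact solvmanifold $\Gamma\backslash G$ of real dimension $(p+1)(4p+1)$ with an invariant SKT structure such that the nilradical of $\g$ is $m$-step nilpotent and has derived length at least $\log_2m$. The group $G$ fibres holomorphically over the symmetric domain of $U(p+1,p)$.
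\end{theorem}

\begin{proof}
\emph{The SKT structure.} Let $E_{ab}$ be the elementary $m\times m$ matrices, with indices read modulo $m$. Let $\ls\cong\lie u(p+1,p)$ be the fixed set in $\lie{gl}(m,\bC)$ of the antilinear involution
\[
 \tau(\lambda E_{ab})=-\bar\lambda E_{1-b,\,1-a}.
\]
Let $\n\subset\ls$ consist of the strictly upper triangular matrices and $\lc\subset\ls$ of the diagonal ones. Split $\lc=\la\oplus\lc_0$ into its real and imaginary matrices, of dimensions $p$ and $p+1$.

Write $\ls=\lie u\oplus\lie p$ for the Cartan decomposition into skew-Hermitian and Hermitian matrices, and $\lie p_\bC=\lie p^+\oplus\lie p^-$. The Iwasawa algebra $\lb=\la\oplus\n$ inherits a K\"ahler structure from the symmetric domain, with $\lb^{1,0}=\lb_\bC\cap(\lie u_\bC\oplus\lie p^+)$. With the trace form and $\ell=\lie p^+$, the $\lb$-module $\ls$ satisfies \eqref{eq:hodge}.

Let $\lc^-$ be a trivial module, equal to $\lc$ with the negative of the trace form. Its positive part $\lc_0$ has even dimension, so any orthogonal complex structure on $\lc_0$ makes $\lc^-$ a Hodge module. Put
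\[
 E=\ls\oplus\lc^-,\qquad L=\{(H+x,H):H\in\lc,\ x\in\n\},\qquad F=0 .
\]
Then $L=L^\perp$ is a submodule, and $(x,H)\mapsto x-H$ identifies $E/L$ with $\ls/\n$. By Theorem~\ref{thm:main},
\[
 \g_0=\lb\ltimes(\ls/\n)=\la\ltimes\mathcal N,\qquad\text{where }\mathcal N=\n\ltimes(\ls/\n),
\]
is an SKT algebra. It has dimension $p+m^2=(p+1)(4p+1)$. The torus $\exp\ad\lc_0$ preserves all the data. So for any linear map $D\colon\la\to\lc_0$, the modification $\g=\{H+DH:H\in\la\}\ltimes\mathcal N$ is SKT, with nilradical $\mathcal N$. Its group is biholomorphic to that of $\g_0$, which fibres over the symmetric domain.

\emph{A dihedral symmetry.} The algebra $\mathcal N_\bC$ has basis $E_{ab}$, $1\leqslant a,b\leqslant m$, where those with $a<b$ span $\n_\bC$ and the rest span $\ls_\bC/\n_\bC$. Let the height of $E_{ab}$ be the representative of $b-a$ in $\{1,\dots,m\}$. The bracket of two basis elements is their matrix commutator if their heights have sum at most $m$, and is zero otherwise. The element $E_{1m}$ is an iterated bracket of $m-1$ elements of height one, and $[E_{1m},E_{m1}]\ne0$. So $\mathcal N$ has step exactly $m$. Its derived length is at least that of $\n$, which is $\lceil\log_2m\rceil$. This description also shows that $E_{ab}\mapsto E_{a+1,b+1}$ is an automorphism of $\mathcal N_\bC$.

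Choose a Galois extension $K\subset\bC$ of $\bQ$ whose group $\Delta=\langle\rho,\tau\rangle$ is dihedral of order $2m$, with $\rho$ of order $m$ and $\tau$ complex conjugation. To find one, take a prime $f\equiv1\pmod{4m}$. The ring class field of conductor $f$ over $\bQ(i)$ is cyclic of degree $(f-1)/2$ and is Galois over $\bQ$, with conjugation acting by inversion \cite[\S\S7, 9]{Co}. Let $K$ be its subfield of degree $m$ over $\bQ(i)$.

The formula for $\tau$ above, together with $\rho(\lambda E_{ab})=\rho(\lambda)E_{a+1,b+1}$, defines a semilinear action of $\Delta$ on $\bigoplus KE_{ab}$ by Lie ring automorphisms. By Galois descent, its fixed set $\mathcal N_\bQ$ is a rational form of $\mathcal N$. The set $\Lambda=\mathcal N_\bQ\cap\bigoplus\mathcal O_KE_{ab}$ is a full lattice in $\mathcal N$. Hence $\exp\Lambda$ generates a lattice $\Gamma_0$ in the nilpotent group \cite[Theorem 2.12]{Ra}.

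\emph{The lattice.} The field $K\cap\bR$ has the $m$ embeddings $\rho^a$, with $\rho^{-a}$ conjugate to $\rho^a$. Exactly one is real. For a positive unit $\eta$ of this field, put $\eta_a=\rho^a(\eta)$, so that $\prod\eta_a=1$. Choose logarithms $w_a$ of $\eta_a$ with $w_{-a}=\bar w_a$. Then $\sum w_a=0$. The map $\operatorname{diag}(z_a)\mapsto(z_a-z_{a+1})$ sends $\lc$ onto the space of all vectors with these two properties. So there is $H_\eta=\operatorname{diag}(z_a)\in\lc$ with $z_a-z_{a+1}=w_a$ for all $a\in\bZ/m$.

The automorphism $\exp\ad H_\eta$ multiplies an element $E_{ab}$ of height $k$ by the unit $\eta_a\eta_{a+1}\cdots\eta_{a+k-1}$. It commutes with $\Delta$, and so preserves $\Lambda$ and $\Gamma_0$. By Dirichlet's theorem the positive units form a free Abelian group of rank $p$, and as $\eta$ runs through a basis the $\la$-components of the $H_\eta$ form a basis of $\la$. Define $D$ by sending these to the corresponding $\lc_0$-components. Then $\g$ is spanned by $\mathcal N$ and these $p$ elements $H_\eta$, and $\Gamma=\bZ^p\ltimes\Gamma_0$ is a co-compact lattice in $G$.
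\end{proof}

\section{Consequences and concluding remarks}\label{sec:cons}

The classification determines the underlying complex manifolds.

\begin{corollary}\label{cor:product}
A simply-connected solvable Lie group with a left-invariant SKT structure is biholomorphic to $\mathcal D\times\bC^r$, for a bounded homogeneous domain $\mathcal D$ and some $r\geqslant0$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:mod} we may work with the group $G_0$ of $\g_0$. The quotient by the subgroup of an Abelian $J$-ideal is a holomorphic affine bundle. Indeed, the right-invariant vector fields coming from the ideal are holomorphic, and restrict to the constant vector fields on each fibre. Their complex flows, applied to local holomorphic sections, give trivialisations with affine transition maps. Such a bundle is trivial over a contractible Stein manifold, by the Oka--Grauert principle. Apply this to $G_0/Z\to G_0/H=\mathcal D$ and then to $G_0\to G_0/Z$.
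\end{proof}

For $p=1$, Theorem~\ref{thm:compact} thus gives a compact SKT five-fold with three-step nilradical, covered by the product of the unit ball of $\bC^2$ with $\bC^3$. At the other extreme, Proposition~\ref{prop:torus} and Theorem~\ref{thm:nil} give:

\begin{corollary}
A solvable SKT algebra whose adjoint operators have only imaginary eigenvalues is a modification of a nilpotent SKT algebra of step at most two.\qed
\end{corollary}

Table~\ref{tab:four} places the thirteen entries of the four-dimensional classification \cite{MS} in the scheme of Theorem~\ref{thm:main}.

\begin{table}[htp]
\centering
\begin{tabular}{llll}
\toprule
$\g_0/\h$ & $\h$, or $E$ and $L$ & $\g_0$ & modifications\\
\midrule
$0$ & $\h=\g_0$ & $\bR^4$ & $\bR\times\lr'_{3,0}$\\
 & & $\bR\times\h_3$ & $\ld'_{4,0}$\\
\midrule
$\aff$ & $E$ trivial & $\bR\times\lr_{3,0}$ & $\lr'_{4,\lambda,0}$\\
 & $E=W\otimes\bR^2$, $L=W\otimes\bR$ & $\ld_{4,2}$ & \\
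 & $E=W\otimes\bR^2$, $L=W_1\otimes\bR^2$ & $\lr_{4,-1/2,-1/2}$ & $\lr'_{4,2\lambda,-\lambda}$\\
 & $E=\lie{sl}(2,\bR)\oplus\bR$ & $\ld_4$ & \\
\midrule
$\g_0$ & $\h=0$ & $\aff\times\aff$ & \\
 & & $\ld_{4,1/2}$ & $\ld'_{4,\lambda}$\\
\bottomrule
\end{tabular}
\caption{The four-dimensional algebras, in the notation of \cite{MS}, with $\lambda>0$. Here $W$ is the standard module of $\aff\subset\lie{sl}(2,\bR)$ and $W_1$ is its invariant line.}
\label{tab:four}
\end{table}

Three questions are not settled here. We have not enumerated the Hodge triples satisfying the quadratic equation; for Abelian $\lk$ and trivial $E$ this already contains the classification of two-step nilpotent SKT algebras. We do not know exactly which domains $\mathcal D$ occur for groups with a lattice. Finally, solvability is essential to the positivity used in Proposition~\ref{prop:deg}, and we make no claim about other Lie groups.

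\appendix

\section{The trace identity}\label{sec:app}

Identity \eqref{eq:trace} is an invariant form of known relations between the scalar curvatures and the torsion of a Hermitian metric, cf.\ \cite{Ga}. We include a direct derivation.

Write $v=v_g$, $c=c_g$ and $m_{ijk}=g([Je_i,Je_j],e_k)$, so that $c_{ijk}=-(m_{ijk}+m_{jki}+m_{kij})$. Then
\[
 |c|^2:=\tfrac16\sum c_{ijk}^2=\tfrac12|\mu|^2+\sum m_{ijk}m_{jki}
 =\tfrac12|\mu|^2-\sum_j\tr(\ad_{e_j}J\ad_{e_j}J).
\]
With $A=\ad_x$ and $A'=\ad_{Jx}$, integrability reads $A'J-JA'=A+JAJ$. Multiplying by $A$ and taking traces gives
\[
 \tr(J\ad_{[x,Jx]})=B(x,x)+\tr(AJAJ).
\]
Therefore
\begin{equation}\label{eq:A1}
 |c|^2=\tfrac12|\mu|^2+\tr_gB-2\tr(J\ad_v).
\end{equation}

Next, expand $dc(e_i,Je_i,e_j,Je_j)$ into its six terms and sum over $i$ and $j$. Since $(Je_i)$ is also an orthonormal basis, the four mixed terms have equal sums, and
\[
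 \sum_{i,j}dc(e_i,Je_i,e_j,Je_j)=-4\sum_jc(v,e_j,Je_j)+4\sum_{i,j}c([Je_i,Je_j],e_i,e_j).
\]
By \eqref{eq:c}, the first sum on the right is $-2|v|^2-2\tr\ad_{Jv}$. The second is $\sum m_{ijk}c_{ijk}=-2|c|^2$. Hence $dc=0$ implies $|c|^2=|v|^2+\tr\ad_{Jv}$, which with \eqref{eq:A1} is \eqref{eq:trace}.

\end{document}
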